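\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\topic}[1]{\bigskip\noindent\textbf{#1}\ }

\begin{document}

\title{A Direct Proof of the Cotangent Bundle Slice Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schmah's cotangent bundle slice theorem gives an explicit symplectic tube for a proper cotangent-lifted action, at any point whose momentum is fixed by the coadjoint action. We give a short proof of this theorem, with the same formula and the same domains, that uses no symplectic reduction. We write down a slice in $T^*Q$ directly, and observe that the normal form coordinates on it are components of position and momentum. The tube is then the group action itself, and a single identity between one-forms shows that it is symplectic. The splitting of the symplectic normal space follows as a corollary.
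\end{abstract}

\tableofcontents

\section{Introduction}

Near an orbit of a proper Hamiltonian action, the group action, the symplectic form and the momentum map have a simultaneous normal form, due to Marle \cite{Marl85} and to Guillemin and Sternberg \cite{GS84} (see \cite{OR04} for noncompact groups). The change of coordinates is called a symplectic tube. The general theory gives no formula for it, although a formula is what one needs in order to study a particular mechanical system.

For the lift to $T^*Q$ of a proper action of $G$ on $Q$, Schmah \cite[Theorem 5.6]{Sch07} found such a formula at every point whose momentum $\mu$ satisfies $G_\mu=G$. She gave two proofs. Both realise the model space and a part of $T^*Q$ as symplectic quotients, by two different groups. The first constructs a presymplectic diffeomorphism between constraint manifolds and shows that it descends to an open embedding of the quotients. The second exchanges positions with momenta, applies cotangent bundle reduction four times, and obtains the tube as a composition of seven maps. In both, the model space is identified beforehand by means of commuting reduction.

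Later work has concentrated on other momentum values. Perlmutter, Rodr\'iguez-Olmos and Sousa-Dias \cite{PRS08} computed the symplectic normal space in general, and Schmah and Stoica \cite{SS13} found tubes for free actions of $SO(3)$. Rodr\'iguez-Olmos and Teixid\'o-Rom\'an \cite{RT17} constructed tubes for all $\mu$, explicit up to a differential equation on $G$; an adaptation of Schmah's map is one stage of their construction.

Our purpose is to prove Schmah's theorem (Theorem \ref{main} below) more simply. The idea is to begin with the slice rather than with the tube. Take a slice $S$ in $Q$, and let $\Sigma$ consist of the covectors based on $S$ whose restrictions to $S$ lie in a linear slice for the isotropy representation. Then $\Sigma$ is a slice in $T^*Q$, and the normal form coordinates on $\Sigma$ are components of the momentum map, the base point and the restricted covector. The tube is $[g,p]\mapsto g\cdot p$, and Schmah's formula appears when the coordinates are inverted. There are no reduced spaces to compare and no forms to push down, and the symplectic normal space need not be known in advance. The only theorem quoted in the construction is Palais' slice theorem.

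Several ingredients come from earlier work. The two applications of Palais' theorem, the linear equation solved in Lemma \ref{coords} and the injectivity argument in Lemma \ref{tube} have counterparts in \cite[Lemmas 5.2 and 5.3]{Sch07}. Lemma \ref{cov} is a version of a known description of the cotangent bundle of a twisted product. Diez and Rudolph \cite{DR20} also obtain it by dualising instead of reducing; they use it to normalise the momentum map, but not the symplectic form. Pulling a slice back by an equivariant map is a classical device (see \cite{P61}), and Huebschmann \cite{Hu05} has built slices for lifted actions from slices in the base. One-form potentials for the model are used in \cite{RT17}. What we add is the observation that $\Sigma$, with its evident coordinates, is already in symplectic normal form, and that this can be seen directly.

Section \ref{prelim} fixes definitions. Section \ref{proof} contains the proof, followed by the splitting of the symplectic normal space and an example. Section \ref{linear} reconciles two ways of specifying the domain.

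\topic{Conventions:} Manifolds are finite-dimensional, actions are smooth left actions, and neighbourhoods are open. We write $\fg,\fh,\fk$ for the Lie algebras of $G,H,K$, and $E^\circ$ for the annihilator of a subspace $E$. Results in \cite{Sch07} are numbered as in the 2004 preprint.

\section{Preliminaries}\label{prelim}

The facts in this section are standard; see \cite{OR04}.

\topic{Lifted Actions} Let $\theta=p_i\,dq^i$ be the canonical one-form on $T^*Q$, and let $\omega=-d\theta$. A cotangent-lifted action preserves $\theta$ and has the equivariant momentum map
\[
\pair{J(p)}{\xi}=\theta(\xi\cdot p)=\pair{p}{\xi\cdot x},\qquad p\in T_x^*Q,\ \xi\in\fg .
\]
The action map $F(g,p)=g\cdot p$ sends a tangent vector $(g\xi,w)$ at $(g,p)$ to $g\cdot(\xi\cdot p+w)$. Hence
\begin{equation}\label{E:action}
F^*\theta=\pair{J}{g^{-1}dg}+\theta ,
\end{equation}
where $g^{-1}dg$ is the left Maurer--Cartan form.

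For a representation of a group $K$ on $A$ and the dual representation on $A^*$, we define $a\diamond\beta\in\fk^*$ as in \cite{HMR98}:
\[
\pair{a\diamond\beta}{\xi}=\pair{\beta}{\xi\cdot a}=-\pair{\xi\cdot\beta}{a}.
\]
A subscript on $\diamond$ indicates restriction to a subspace of $\fk$.

\topic{Tubes and Slices} If a compact subgroup $H\subset G$ acts on a manifold $N$, then $G\times_HN$ denotes the quotient of $G\times N$ by $h\cdot(g,n)=(gh^{-1},h\cdot n)$. The projection $\pi_H:G\times N\to G\times_HN$ is a principal bundle, and $G$ acts on the quotient through the first factor. A \emph{tube} at a point $x$ of a $G$-manifold $M$ is an equivariant diffeomorphism from $G\times_{G_x}N$ onto an open subset of $M$ that sends $[e,0]$ to $x$. Here $N$ is an invariant neighbourhood of $0$ in a representation of $G_x$.

\begin{theorem}[Palais \cite{P61}; see \cite{OR04} for this version]\label{palais}
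Suppose that $G$ acts properly on $M$, and fix a $G_x$-invariant Riemannian metric near $x\in M$. Then $[g,n]\mapsto g\cdot\exp_xn$ is a tube on $G\times_{G_x}N$, for some $G_x$-invariant neighbourhood $N$ of $0$ in $(\fg\cdot x)^\perp$.
\end{theorem}

The \emph{slice} $S$ of a tube is the image of $\{[e,n]:n\in N\}$. It is an embedded submanifold with the following properties.
\begin{enumerate}
\item[(S1)] If $g\cdot S$ meets $S$, then $g\in G_x$.
\item[(S2)] Near each point of the open set $G\cdot S$ there is a smooth function $y\mapsto g(y)\in G$ such that $g(y)^{-1}\cdot y\in S$.
\end{enumerate}
The first follows from injectivity of the tube. For the second, compose the inverse of the tube with a local section of $\pi_{G_x}$.

\topic{The Model Space} Let $H\subset G$ be compact, let $\fg=\fh\oplus\fm$ be an $H$-invariant splitting, and let $B$ be a representation of $H$. We identify $\fm^*$ with $\fh^\circ$ and $\fh^*$ with $\fm^\circ$. The space $Y=G\times_H(\fm^*\oplus B\oplus B^*)$, with points $[g,\nu,b,\delta]$, carries the two-form $\omega_Y$ determined by
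\begin{equation}\label{E:model}
\pi_H^*\omega_Y=-d\theta_0,\qquad
\theta_0=\pair{\nu+b\diamond_\fh\delta}{g^{-1}dg}+\pair{\delta}{db}.
\end{equation}
This is the Marle--Guillemin--Sternberg model when $G_\mu=G$ and the symplectic normal space is $T^*B$. The definition agrees with that of \cite{Sch07}, since $\theta_0$ is the pull-back of the canonical one-form of the left-trivialised bundle $T^*(G\times B)$ by $(g,\nu,b,\delta)\mapsto(g,\nu+b\diamond_\fh\delta,b,\delta)$. A tube is \emph{symplectic} if it pulls $\omega$ back to $\omega_Y$.

\section{The cotangent bundle slice theorem}\label{proof}

Let $G$ act properly on $Q$, let $z\in T_q^*Q$, and assume that $\mu=J(z)$ satisfies $G_\mu=G$. Put $K=G_q$ and $H=G_z\subset K$. Fix a $K$-invariant metric on $Q$, and set
\[
A=(\fg\cdot q)^\perp,\qquad \alpha=z|_A\in A^* .
\]
Let $V\subset A$ be any $K$-invariant neighbourhood of $0$ for which
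\[
s:G\times_KV\to Q,\qquad [g,a]\mapsto g\cdot\exp_qa,
\]
is a tube. Theorem \ref{palais} provides one. Let $P$ be the restriction of the bundle $T^*Q$ to the slice $\exp_qV$. To a covector $p\in P$ based at $\exp_qa$ we attach the triple $(\rho,a,\beta)$, where
\[
\rho=J(p)\in\fg^*,\qquad \beta=p\circ T_a\exp_q|_A\in A^* .
\]

\begin{lemma}\label{cov}
The map $p\mapsto(\rho,a,\beta)$ is a $K$-equivariant diffeomorphism from $P$ onto the submanifold of $\fg^*\times V\times A^*$ defined by
\begin{equation}\label{E:constraint}
\rho|_\fk=a\diamond\beta .
\end{equation}
The pull-back of $\theta$ to $P$ is $\pair{\beta}{da}$.
\end{lemma}

\begin{proof}
Since $s$ is a tube, the derivative $\fg\oplus A\to T_{\exp_qa}Q$ of $s\circ\pi_K$ at $(e,a)$ is surjective, with kernel $\{(\xi,-\xi\cdot a):\xi\in\fk\}$. Its transpose is $p\mapsto(\rho,\beta)$. This is therefore an isomorphism onto the annihilator of the kernel, which is the subspace \eqref{E:constraint}, and it depends smoothly on $a$. Equivariance is inherited from $J$ and $\exp_q$. The last claim is the definition of $\theta$.
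\end{proof}

From now on we write points of $P$ as triples. In particular $z=(\mu,0,\alpha)$, so the lemma gives
\[
\mu|_\fk=0,\qquad H=G_\mu\cap K_\alpha=K_\alpha .
\]

We have $H$-invariant splittings
\[
A=B\oplus C,\qquad \fg=\fh\oplus\fm,\qquad \fk=\fh\oplus\fl,
\]
where $B=(\fk\cdot\alpha)^\circ$ and $C=B^\perp$, the space $\fm$ is orthogonal to $\fh$ for a chosen $H$-invariant inner product, and $\fl=\fm\cap\fk$. We identify $B^*$ with $C^\circ=(\fk\cdot\alpha)^\perp\subset A^*$. Let $U\subset B^*$ be any $H$-invariant neighbourhood of $0$ for which
\[
t:K\times_HU\to A^*,\qquad[k,\delta]\mapsto k\cdot(\alpha+\delta),
\]
is a tube. Again Theorem \ref{palais} provides one.

For $\delta\in U$, the derivative of $t$ at $[e,\delta]$ is the isomorphism
\begin{equation}\label{E:dt}
\fl\oplus B^*\to A^*,\qquad(\xi,\varepsilon)\mapsto\xi\cdot(\alpha+\delta)+\varepsilon .
\end{equation}
By transposition, each $\eta\in\fl^*$ determines exactly one vector $\Gamma^*_\delta(\eta)\in C=(B^*)^\circ$ such that
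\begin{equation}\label{E:Gamma}
\pair{\xi\cdot(\alpha+\delta)}{\Gamma^*_\delta(\eta)}=\pair{\eta}{\xi}\quad\text{for all }\xi\in\fl ,
\end{equation}
and this vector depends smoothly on $(\delta,\eta)$.

Our slice in $T^*Q$ will be the $H$-invariant set
\[
\Sigma=\{(\rho,a,\beta)\in P:\ \beta\in\alpha+U\}.
\]
Its coordinates will be given by the smooth $H$-equivariant map
\[
\chi:P\to\fm^*\oplus B\oplus A^*,\qquad
\chi(\rho,a,\beta)=\bigl((\rho-\mu)|_\fm,\ \mathrm{pr}_B\,a,\ \beta-\alpha\bigr).
\]

\begin{lemma}\label{coords}
For $(\nu,b,\delta)\in\fm^*\times B\times U$, put
\begin{equation}\label{E:j}
j(\nu,b,\delta)=\Bigl(\mu+\nu+b\diamond_\fh\delta,\ \ b-\Gamma^*_\delta\bigl(\nu|_\fl-b\diamond_\fl\delta\bigr),\ \ \alpha+\delta\Bigr),
\end{equation}
and let $N$ be the set on which the middle entry lies in $V$. Then $N$ is an $H$-invariant neighbourhood of $0$, and $\chi$ restricts to a bijection $\Sigma\to N$ with inverse $j$.
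\end{lemma}

\begin{proof}
Write a general element of $\fg^*\times A\times(\alpha+U)$ as $(\mu+\nu+\kappa,\,b+c,\,\alpha+\delta)$, with $\nu\in\fm^*$, $\kappa\in\fh^*$, $b\in B$ and $c\in C$. Since $\mu|_\fk=0$ and $b$ annihilates $\fk\cdot\alpha$, Equation \eqref{E:constraint} reads
\[
\pair{\nu+\kappa}{\xi}=\pair{b\diamond\delta}{\xi}-\pair{\xi\cdot(\alpha+\delta)}{c}\quad\text{for all }\xi\in\fk .
\]
For $\xi\in\fh$ the last term vanishes, because $\xi\cdot\alpha=0$ and $\xi\cdot\delta\in C^\circ$. So on $\fh$ the equation says that $\kappa=b\diamond_\fh\delta$. On $\fl$ it says that $c=-\Gamma^*_\delta(\nu|_\fl-b\diamond_\fl\delta)$, by \eqref{E:Gamma}. The only other condition for membership of $\Sigma$ is $b+c\in V$, so we have the stated bijection. The set $N$ is open and contains $0$, and it is $H$-invariant because it equals $\chi(\Sigma)$.
\end{proof}

Being the inverse of an $H$-equivariant map, $j$ is $H$-equivariant. We may therefore define a smooth $G$-equivariant map
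\[
\Phi:G\times_HN\to T^*Q,\qquad[g,n]\mapsto g\cdot j(n).
\]

\begin{lemma}\label{tube}
The map $\Phi$ is a tube at $z$.
\end{lemma}

\begin{proof}
Clearly $\Phi[e,0]=z$. Suppose that $p$ and $g\cdot p$ both lie in $\Sigma$. Property (S1) for $s$, applied to their base points, gives $g\in K$. Property (S1) for $t$, applied to their $\beta$-components, then gives $g\in H$. Hence $\Phi$ is injective.

Let $p_0\in G\cdot\Sigma$. By (S2) for $s$, there is a smooth function $g(p)\in G$, defined for $p\in T^*Q$ near $p_0$, with $g(p)^{-1}\cdot p\in P$. At $p_0$ this covector lies in $K\cdot\Sigma$, by (S1). So for $p$ near $p_0$ its $\beta$-component lies in the open set $K\cdot(\alpha+U)$. By (S2) for $t$, we can multiply $g(p)$ on the right by a smooth $K$-valued function so as to arrange that $g(p)^{-1}\cdot p\in\Sigma$. The image of $\Phi$ thus contains a neighbourhood of $p_0$, on which
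\[
\Phi^{-1}(p)=\bigl[g(p),\ \chi\bigl(g(p)^{-1}\cdot p\bigr)\bigr]
\]
is smooth.
\end{proof}

\begin{theorem}[Cotangent Bundle Slice Theorem \cite{Sch07}]\label{main}
Let $G$ act properly on $Q$, and let $z\in T^*Q$ have momentum $\mu$ with $G_\mu=G$. For any choice of the metrics and of the neighbourhoods $V$ and $U$ above, the map
\begin{align*}
\Phi:G\times_HN&\longrightarrow T^*Q\\
[g,\nu,b,\delta]&\longmapsto g\cdot\Bigl(\mu+\nu+b\diamond_\fh\delta,\ \ b-\Gamma^*_\delta\bigl(\nu|_{\fm\cap\fk}-b\diamond_{\fm\cap\fk}\delta\bigr),\ \ \alpha+\delta\Bigr)
\end{align*}
is a symplectic tube at $z$, where $N\subset\fm^*\oplus B\oplus B^*$ is the neighbourhood of $0$ in Lemma \ref{coords}. If $H=K$ or $V=A$, then $N=\fm^*\times(B\cap V)\times U$.
\end{theorem}

\begin{proof}
By Lemma \ref{tube}, $\Phi$ is a tube. Let $a$ denote the middle entry of \eqref{E:j}. Since $a-b\in C$ and $\delta\in C^\circ$, we have $\pair{\delta}{da}=\pair{\delta}{db}$. Equation \eqref{E:action} and Lemma \ref{cov} now give
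\begin{align*}
(\Phi\circ\pi_H)^*\theta
&=\pair{\mu+\nu+b\diamond_\fh\delta}{g^{-1}dg}+\pair{\alpha+\delta}{da}\\
&=\theta_0+\pair{\mu}{g^{-1}dg}+d\pair{\alpha}{a}.
\end{align*}
The form $\pair{\mu}{g^{-1}dg}$ is closed: on left-invariant fields $\xi_1,\xi_2$ its derivative is $-\pair{\mu}{[\xi_1,\xi_2]}$, which vanishes because $G_\mu=G$. So $\pi_H^*\Phi^*\omega=-d\theta_0$, that is, $\Phi^*\omega=\omega_Y$.

If $H=K$, then $\fl=0$ and $a=b$. If $V=A$, the condition $a\in V$ always holds. In either case $N$ is as stated.
\end{proof}

\begin{remark}
The covector $g\cdot(\rho,a,\beta)$ is the one whose pull-back by $s\circ\pi_K$ at $(g,a)$ is $(\rho,\beta)$, in the left trivialisation. This property defines the covector written $T^*s^{-1}\circ\varphi(g,\rho,a,\beta)$ in \cite{Sch07}. So $\Phi$ is exactly the map of \cite[Theorem 5.6]{Sch07}. (The definitions of $H$ and $K$ are interchanged by a misprint in that statement; we follow the rest of that paper.) The uniqueness property in \cite[Lemma 5.3]{Sch07} says that no other correction $c\in B^\perp$ to $b$ satisfies \eqref{E:constraint}, which we saw in proving Lemma \ref{coords}. The admissible sets $U$ are also the same as in \cite{Sch07}; see Section \ref{linear}.
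\end{remark}

We can now read off the symplectic normal space $N_s=\ker T_zJ/(\fg_\mu\cdot z)$. This confirms that $Y$ is the Marle--Guillemin--Sternberg model at $z$.

\begin{corollary}
We have $J\circ\Phi[g,\nu,b,\delta]=\mu+\Ad^*_{g^{-1}}(\nu+b\diamond_\fh\delta)$, and the derivative of $\Phi$ induces an $H$-equivariant linear symplectomorphism $T^*B\cong N_s$.
\end{corollary}

\begin{proof}
The formula holds because $J$ is equivariant and equals $\rho$ on $P$. Use $\Phi$ to identify $T_z(T^*Q)$ with $\fm\oplus\fm^*\oplus B\oplus B^*$, $H$-equivariantly. Then $T_zJ$ is the projection onto $\fm^*$, and $\fg_\mu\cdot z=\fm$. So $B\oplus B^*$ is a complement to $\fg_\mu\cdot z$ in $\ker T_zJ$. By \eqref{E:model}, the symplectic form restricts to the canonical form $-d\pair{\delta}{db}$ on this complement.
\end{proof}

\topic{Example (Rotations of $\mathbf{R}^3$)} We revisit the example in \cite{Sch07}, with $G=SO(3)$, $Q=\mathbf{R}^3$, $q=0$ and $\alpha=\lambda e_1$, where $\lambda>0$. Here $K=G$, $V=A=\mathbf{R}^3$ and $B=\mathbf{R}e_1$, and we take $\alpha+U$ to be the positive half of the first axis. Then
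\[
\Sigma=\{(x,p):\ p=re_1,\ r>0\},
\]
with coordinates $b=x_1$, $\delta=r-\lambda$ and $\nu=x\times p=(0,rx_3,-rx_2)$. Solving for $x$ and $r$ gives the tube:
\[
\Phi[g,\nu,b,\delta]=\left(g\cdot\Bigl(b,\ -\frac{\nu_3}{\lambda+\delta},\ \frac{\nu_2}{\lambda+\delta}\Bigr),\ \ g\cdot(\lambda+\delta,0,0)\right).
\]
The worked example in the preprint of \cite{Sch07} has $-\nu$ in place of $\nu$; the signs above are those of its Theorem 5.6.

\section{The domain of the linear tube}\label{linear}

We chose $U$ so that $t$ is a tube, whereas \cite{Sch07} asks only that $t$ be injective. The equivalence of these conditions is stated there without proof, as background \cite[Theorem 2.5]{Sch07}. It played no part in Section \ref{proof}, but we include a proof so that every domain allowed in \cite{Sch07} is covered. The argument adapts Warner's treatment of conjugate points \cite{Wa65}.

\begin{lemma}
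Let $U$ be an $H$-invariant neighbourhood of $0$ in $B^*$. If $t:K\times_HU\to A^*$ is injective, then it is a tube.
\end{lemma}

\begin{proof}
By equivariance, it suffices to show that \eqref{E:dt} is invertible for each $\delta\in U$. Identify $\fl$ with $\fk\cdot\alpha$. Then \eqref{E:dt} is block triangular, with diagonal blocks $M_\delta$ and the identity, where $M_\delta(\xi\cdot\alpha)$ is the orthogonal projection of $\xi\cdot(\alpha+\delta)$ onto $\fk\cdot\alpha$. The operator $M_\delta$ is symmetric, because $\fk$ acts by skew-symmetric maps and $\alpha+\delta$ is orthogonal to $[\fk,\fk]\cdot\alpha$. Also $\alpha\in B^*$, and $M_{\delta+u\alpha}=M_\delta+uI$ for real $u$.

Suppose that some $M_\delta$ is singular, and choose $\delta_0\in U$ with the least positive nullity $d$. For $\delta$ near $\delta_0$, exactly $d$ eigenvalues of $M_\delta$ are near $0$, counted with multiplicity. They coincide, since otherwise a small shift of $\delta$ along $\alpha$ would give a smaller positive nullity. Their common value is a simple root of the $(d-1)$st derivative of the characteristic polynomial, so it is smooth in $\delta$. Its derivative along $\alpha$ is $1$. Near $[e,\delta_0]$, the critical points of $t$ therefore form a hypersurface, along which $\ker Tt$ has dimension $d$.

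If $d=1$, the Jacobian of $t$ changes sign across the hypersurface. This is impossible, since a continuous injection of an open $n$-ball into $\mathbf{R}^n$ has the same local degree everywhere. If $d\geq2$, the restriction of $t$ to the hypersurface is nowhere an immersion. The constant rank theorem, applied where its rank is greatest, then contradicts injectivity.
\end{proof}

\section{Conclusion}

At a fully isotropic momentum value, Schmah's tube is the action map on the slice $\Sigma$, written in the coordinates $\chi$. The construction needs two applications of Palais' theorem, one linear equation and one identity between one-forms.

The hypothesis $G_\mu=G$ entered the proof of Theorem \ref{main} twice: it gave $H=K_\alpha$, and it made $\pair{\mu}{g^{-1}dg}$ closed. For general $\mu$, the symplectic normal space can have a further summand coming from the coadjoint orbit \cite{PRS08}. Our argument does not provide coordinates for that summand, and for this case we refer to \cite{RT17}.

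\end{document}
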